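\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\Tt}{\widetilde{\mathcal T}}
\newcommand{\vl}{\underline v}
\newcommand{\wl}{\underline w}
\newcommand{\El}{\underline E}
\newcommand{\Eu}{\overline E}
\newcommand{\dl}{\underline{\dim}_{\rm loc}}
\newcommand{\du}{\overline{\dim}_{\rm loc}}
\newcommand{\dm}{\dim_{\rm loc}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Inverse measures of random weak Gibbs measures]
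{A short proof of the multifractal formalism for inverse measures of random weak Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inverse of a random weak Gibbs measure carried by a Lebesgue-null attractor in the line is a discrete measure. Z.~Yuan proved that it obeys the multifractal formalism, and found the dimensions of the level sets of its local and upper local dimensions. We give a short, self-contained proof of this theorem. The dynamics enters only through three estimates on a tree of intervals. A single construction, which penalizes a Birkhoff sum quadratically, handles every exponent, including phase transitions and endpoints. The linear part of the spectrum follows by moving the resulting measures towards the atoms.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of Yuan's theorem \cite{Y2} on the multifractal nature of the inverse measures of random weak Gibbs measures.

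We first fix the vocabulary. Let $\nu$ be a Borel probability measure on $[0,1]$. Its $L^q$-spectrum is
$$
\tau_\nu(q)=\liminf_{r\to0}\frac{\log\sup\sum_i\nu(B_i)^q}{\log r},\qquad q\in\R,
$$
where $\{B_i\}$ runs over the families of disjoint closed balls of radius $r$ centered in the support of $\nu$. For $x$ in the support, $\dl(\nu,x)$ and $\du(\nu,x)$ are the lower and upper limits of $\log\nu(B(x,r))/\log r$ as $r\to0$, and $\dm(\nu,x)$ is the limit when it exists. We write $\El(\nu,d)$, $\Eu(\nu,d)$ and $E(\nu,d)$ for the sets on which these three quantities, respectively, equal $d$. The Legendre transform of $f$ is $f^*(d)=\inf_q\{qd-f(q)\}$. We put $\dim_H\emptyset=-\infty$, so a negative upper bound for a Hausdorff dimension says that the set is empty.

\begin{definition}
The multifractal formalism holds for $\nu$ if $\dim_H\El(\nu,d)=\tau_\nu^*(d)$ for every $d\in\R$. It holds strongly at $d$ if $\dim_HE(\nu,d)=\tau_\nu^*(d)$.
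\end{definition}

\begin{definition}
Let $\mu$ be a Borel probability measure on $[0,1]$ and $F_\mu(t)=\mu([0,t])$. The inverse measure of $\mu$ is the probability measure $\nu$ on $[0,1]$ with $\nu([0,x])=\sup\{t\in[0,1]:F_\mu(t)\le x\}$.
\end{definition}

When $\mu$ has no atom, $\nu$ is the image of Lebesgue measure on $[0,1]$ under $F_\mu$. Each gap in the support of $\mu$ then becomes an atom of $\nu$.

Inverse measures were introduced in multifractal analysis by Mandelbrot and Riedi \cite{MR,RM}, who found that the strong formalism can fail for them. Barral and Seuret \cite{BS09} proved the formalism for the inverse of a Gibbs measure on a cookie-cutter set. There the spectrum begins with a linear part, due to points that are very well approximated by atoms, as in Jaffard's work on L\'evy processes \cite{J}. They obtained this part from their heterogeneous ubiquity theorem \cite{BS07}, a relative of the mass transference principle \cite{BV}. More recent results of this type are due to Daviaud \cite{D} and He \cite{H}.

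Yuan \cite{Y2} extended the result of \cite{BS09} to weak Gibbs measures on $C^1$ random attractors coded by random subshifts, and also treated the sets $E(\nu,d)$ and $\Eu(\nu,d)$. For the concave part of the spectrum, that proof relies on the analysis of the original measure in \cite{Y1} and on an inversion theorem from \cite{RM}. For the linear part, it establishes a new ubiquity theorem, using H\"older approximations of the potentials, their Gibbs measures, return times to a sequence of good sets, and Besicovitch's covering theorem.

The proof below needs none of these tools. Besides the existence of the pressure and of the eigenmeasures, which the statement itself requires, it uses Birkhoff's theorem, the Borel--Cantelli lemma and the mass distribution principle.

\section{Setting and main result}

The setting is that of \cite{Y1,Y2}.

\subsection{Random subshift and random weak Gibbs measures}

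Let $\sigma$ be an ergodic measure preserving map of a complete probability space $(\Omega,\mathcal F,\PP)$. Let $l$ be a random positive integer with $\log l$ integrable and $\PP(l\ge2)>0$. Let $A(\omega)$ be a measurable $l(\omega)\times l(\sigma\omega)$ matrix of zeros and ones, with no zero row and no zero column. We assume mixing: for some random positive integer $M$, the product $A(\omega)\cdots A(\sigma^{M(\omega)-1}\omega)$ almost surely has positive entries. Put
$$
\Sigma_\omega=\{\vl=v_0v_1\cdots:\ 1\le v_k\le l(\sigma^k\omega),\ A_{v_k,v_{k+1}}(\sigma^k\omega)=1\text{ for all }k\ge0\},
$$
and let $F_\omega:\Sigma_\omega\to\Sigma_{\sigma\omega}$ be the shift. A \emph{word} is a finite prefix $v=\vl|_n$ of an element of $\Sigma_\omega$, possibly empty. Its length is $|v|=n$, its cylinder is $[v]\subset\Sigma_\omega$, and its parent is $v^*=\vl|_{n-1}$. We write $v\preceq w$, and call $w$ a descendant of $v$, if $v$ is a prefix of $w$.

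A \emph{potential} is a measurable function $\Upsilon(\omega,\vl)$ such that $\|\Upsilon(\omega)\|_\infty$ is integrable and, almost surely,
$$
\var_k\Upsilon(\omega):=\sup\{|\Upsilon(\omega,\vl)-\Upsilon(\omega,\wl)|:\vl|_k=\wl|_k\}\longrightarrow0\qquad(k\to\infty).
$$
Its Birkhoff sums are $S_n\Upsilon(\omega,\vl)=\sum_{i<n}\Upsilon(\sigma^i\omega,v_iv_{i+1}\cdots)$. Its pressure is the almost sure constant
$$
P(\Upsilon)=\lim_{n\to\infty}\frac1n\log\sum_{|v|=n}\ \sup_{\vl\in[v]}e^{S_n\Upsilon(\omega,\vl)},
$$
and its transfer operator is $\mathcal L^\omega_\Upsilon h(\vl)=\sum_{F_\omega\wl=\vl}e^{\Upsilon(\omega,\wl)}h(\wl)$.

\begin{proposition}[\cite{K,MSU}]\label{eigen}
For each potential $\Upsilon$ there are numbers $\lambda(\omega)>0$ and probability measures $\widetilde\mu^\Upsilon_\omega$ on $\Sigma_\omega$ such that $(\mathcal L^\omega_\Upsilon)^*\widetilde\mu^\Upsilon_{\sigma\omega}=\lambda(\omega)\widetilde\mu^\Upsilon_\omega$ almost surely.
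\end{proposition}

Such a family is called a random weak Gibbs measure. We use this identity only along the forward orbit of one point $\omega$, where the existence of solutions is a matter of weak compactness.

\subsection{The random attractor}

For $1\le s\le l(\omega)$, let $U^s_\omega\subset[0,1]$ be nondegenerate closed intervals with disjoint interiors. Let $T^s_\omega:U^s_\omega\to[0,1]$ be $C^1$ diffeomorphisms, with inverses $g^s_\omega$. All these data are measurable in $\omega$. For a word $v$ of length $n$ put
$$
g^v_\omega=g^{v_0}_\omega\circ\dots\circ g^{v_{n-1}}_{\sigma^{n-1}\omega},\qquad U^v_\omega=g^v_\omega([0,1]),\qquad\text{and let}\quad X_\omega=\bigcap_{n}\bigcup_{|v|=n}U^v_\omega .
$$
We consider two measurable functions of $(\omega,s,x)$, where $x\in U^s_\omega$. One is $\psi(\omega,s,x)=-\log|(T^s_\omega)'(x)|$, and the other is denoted by $\phi$. For $f\in\{\phi,\psi\}$ we assume that $f$ is almost surely continuous in $x$, and that
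\begin{equation}\label{mean}
C_f:=\int\sup_{s,x}|f(\omega,s,x)|\,d\PP<\infty,\qquad c_f:=-\int\sup_{s,x}f(\omega,s,x)\,d\PP>0 .
\end{equation}
By Birkhoff's theorem, $\Delta_k(\omega):=\max_{|v|=k}|U^v_\omega|$ decreases to $0$ almost surely. So $\bigcap_nU_\omega^{\vl|_n}$ is a single point $\pi_\omega(\vl)\in X_\omega$, and
$$
\Phi(\omega,\vl)=\phi(\omega,v_0,\pi_\omega(\vl)),\qquad\Psi(\omega,\vl)=\psi(\omega,v_0,\pi_\omega(\vl))
$$
are potentials. As in \cite{Y2}, $\phi$ is normalized so that $P(\Phi)=0$. Let $\mu_\omega=(\pi_\omega)_*\widetilde\mu^\Phi_\omega$, and let $\nu_\omega$ be the inverse measure of $\mu_\omega$.

\subsection{Main result}

Put $c=\min(c_\phi,c_\psi)$ and $C=\max(C_\phi,C_\psi)$. By Birkhoff's theorem, adding $t\Phi$ or $t\Psi$ to a potential, with $t\ge0$, lowers its pressure by an amount between $ct$ and $Ct$. Hence the equation
$$
P(q\Psi-\T(q)\Phi)=0
$$
defines a function $\T:\R\to\R$ with $\T(0)=-1$ and with all slopes in $[c/C,C/c]$. It is concave because $P$ is convex. In particular $0<\T'(+\infty)\le\T'(-\infty)<\infty$, and $\T$ has a unique zero $t_0>0$.

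For $\kappa\ge1$ the definition of $P$ gives $P(\kappa\Upsilon)\le\kappa P(\Upsilon)$, whence $\T(\kappa q)\ge\kappa\T(q)$. Dividing by $\kappa$ and letting $\kappa\to\infty$, we get $q\T'(+\infty)\ge\T(q)$ for $q\ge0$, and $q\T'(-\infty)\ge\T(q)$ for $q\le0$. Therefore
\begin{equation}\label{domain}
\T^*\ge0\ \text{ on }[\T'(+\infty),\T'(-\infty)],\qquad\T^*=-\infty\ \text{ elsewhere.}
\end{equation}
We write $\Tt=\min(\T,0)$.

\begin{theorem}\label{main}
Suppose that $X_\omega$ almost surely has Lebesgue measure zero or, more generally, that $\PP(X_\omega\ne[0,1])>0$. Then the following holds for $\PP$-almost every $\omega$.
\begin{enumerate}
\item We have $\tau_{\nu_\omega}=\Tt$, and the multifractal formalism holds for $\nu_\omega$.
\item
\begin{itemize}
\item If $d\in[\T'(+\infty),\T'(-\infty)]$, then $\dim_H\Eu(\nu_\omega,d)=\dim_HE(\nu_\omega,d)=\T^*(d)$.
\item If $0<d<\T'(+\infty)$, then $\Eu(\nu_\omega,d)=E(\nu_\omega,d)=\emptyset$.
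\item Both $\Eu(\nu_\omega,0)$ and $E(\nu_\omega,0)$ are equal to the set of atoms of $\nu_\omega$.
\end{itemize}
The formalism holds strongly at $d$ if and only if $\T^*(d)=\Tt^*(d)$ or $d=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) This is the main theorem of \cite{Y2}. It is stated there for attractors of measure zero, with a remark that the lemma on gaps needs less. The maximal set of validity of the strong formalism is given there as $\{\T^*=\Tt^*\}$. The point $d=0$ has to be added, since the set of atoms has dimension $0=\Tt^*(0)$.

(2) The main simplification is in Section~\ref{first}. We need many points along which $y=S_n\Psi-\alpha S_n\Phi$ is $o(n)$. The classical method concatenates sets of typical words, or pieces of Gibbs measures, for approximating potentials; see \cite{FFW,Y1}. We instead distribute mass with a weight containing the factor $e^{-y^2/\rho_n}$, where $\rho_n=o(n)$. On a short block this factor is almost an exponential tilt, and the inequality $\T^*(\alpha)\le q\alpha-\T(q)$ controls all tilts at once. No differentiability of $\T$ is needed. Steering with a quadratic potential is the idea behind Blackwell's approachability theorem \cite{B}, and quadratic penalties also define the Gaussian ensemble of statistical mechanics \cite{CETT}. We have not seen them used for the present problem.

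(3) Several ingredients are not new, although we prove them all. Lemma~\ref{gibbs} is a form of \cite[Proposition 3]{Y1}. A large atom in every basic interval is also the starting point of \cite{Y2}. Proposition~\ref{upper}(1) is classical \cite{O,LN}, and Proposition~\ref{upper}(2) is a variant of the argument in \cite[Section 10]{Y2}. The plan for the linear part, which is to approach atoms at sparse scales and then discard the smaller exponents, is that of \cite{BS07,BS09,Y2}.
\end{remark}

Section~\ref{basic} extracts three estimates from the dynamics. Everything after it is deterministic, which is why one set of full probability serves for all exponents. Section~\ref{upperbounds} gives the upper bounds for the dimensions. Sections~\ref{first} and~\ref{ubiquity} construct the measures needed for the concave and linear parts of the spectrum, and Section~\ref{conclusion} concludes.

\section{Basic intervals and estimates for their masses}\label{basic}

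Throughout, $o(n)$ is a quantity bounded in absolute value by a nondecreasing sequence $e_n$ with $e_n/n\to0$. This sequence may depend on $\omega$ and on fixed parameters, but \emph{not on the words involved}. The notations $O(n)$ and $r^{o(1)}$ are uniform in the same sense. We drop $\omega$ when no confusion can arise.

We use three almost sure consequences of Birkhoff's theorem.
\begin{itemize}
\item[(E1)] If $f$ is integrable, then $\sum_{k\le i<n}f(\sigma^i\omega)=(n-k)\int f\,d\PP+o(n)$, uniformly in $0\le k\le n$.
\item[(E2)] If $\PP(G)>0$, the first $k\ge n$ with $\sigma^k\omega\in G$ satisfies $k=n+o(n)$.
\item[(E3)] If integrable functions $V_k$ decrease to $0$, then $\sum_{i<n}V_{n-i}(\sigma^i\omega)=o(n)$.
\end{itemize}
Indeed, (E1) is the difference of two Birkhoff sums, and (E2) is (E1) for $f=\mathbf 1_G$. For each fixed $k$, the sum in (E3) is at most $\sum_{i<n}V_k(\sigma^i\omega)+\sum_{n-k\le i<n}V_1(\sigma^i\omega)=n\int V_k\,d\PP+o(n)$, and $\int V_k\,d\PP\to0$.

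\begin{lemma}\label{gibbs}
Let $\Upsilon$ be a potential. Almost surely, for $|v|=n$, $\vl\in[v]$ and $x\in[0,1]$,
$$
\widetilde\mu^\Upsilon_\omega([v])=e^{S_n\Upsilon(\omega,\vl)-nP(\Upsilon)+o(n)},\qquad |(g^v_\omega)'(x)|=e^{S_n\Psi(\omega,\vl)+o(n)}.
$$
\end{lemma}

\begin{proof}
Let $V_k(\omega)$ be the largest oscillation of $\psi(\omega,s,\cdot)$, over all $s$, on intervals of length at most $\Delta_k(\omega)$. By the chain rule, $\log|(g^v_\omega)'(x)|$ differs from $S_n\Psi(\omega,\vl)$ by at most $\sum_{i<n}V_{n-i}(\sigma^i\omega)$. So the second estimate follows from (E3). Taking $V_k=\var_k\Upsilon$ instead, we see that $S_n\Upsilon$ oscillates by $o(n)$ on $[v]$.

Put $\Lambda_N=\prod_{i<N}\lambda(\sigma^i\omega)$. For $N\ge n$, Proposition~\ref{eigen} gives
$$
\Lambda_N\,\widetilde\mu^\Upsilon_\omega([v])=\int\sum_{\wl\in[v]:\ w_Nw_{N+1}\cdots=\underline u}e^{S_N\Upsilon(\omega,\wl)}\ d\widetilde\mu^\Upsilon_{\sigma^N\omega}(\underline u).
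$$
For $N=n$ the sum has at most one term. Now fix $M_0$ with $\PP(M=M_0)>0$, let $k\ge n$ be the first time with $M(\sigma^k\omega)=M_0$, and take $N=k+M_0$. By mixing, the sum has at least one term for every $\underline u$. By (E2), $N=n+o(n)$. Since $\lambda(\omega)=\int\mathcal L^\omega_\Upsilon1\,d\widetilde\mu^\Upsilon_{\sigma\omega}$, we have $|\log\lambda(\omega)|\le\|\Upsilon(\omega)\|_\infty+\log l(\omega)$. So by (E1), replacing $N$ by $n$ changes $\log\Lambda_N$ and $S_N\Upsilon$ by $o(n)$.

The two choices of $N$ therefore give $\Lambda_n\widetilde\mu^\Upsilon_\omega([v])=e^{S_n\Upsilon(\omega,\vl)+o(n)}$. Summing over $|v|=n$ yields $\log\Lambda_n=nP(\Upsilon)+o(n)$.
\end{proof}

For every word $v$ and every $q\in\R$, define
$$
I^v=F_\mu(U^v),\qquad a(v)=\widetilde\mu^\Phi([v]),\qquad b(v)=|U^v|,\qquad p_q(v)=b(v)^qa(v)^{-\T(q)}.
$$

\begin{proposition}\label{tree}
Almost surely, each $I^v$ is a closed interval of length $a(v)>0$, we have $I^\emptyset=[0,1]$, and the intervals $I^w$ with $w^*=v$ cover $I^v$ and have disjoint interiors. Moreover:
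\begin{itemize}
\item[(A)] If $v\preceq w$, $|w|=n$ and $h\in\{a,b\}$, then
$$
c(n-|v|)-o(n)\le\log\frac{h(v)}{h(w)}\le C(n-|v|)+o(n).
$$
\item[(B)] We have $\nu(\inte I^v)\le b(v)$, and some $z_v\in I^v$ satisfies $\nu(\{z_v\})\ge b(v)e^{-o(|v|)}$.
\item[(C)] For $n\ge|v|$, uniformly for $q$ in any compact set,
$$
\sum_{w\succeq v,\ |w|=n}p_q(w)=p_q(v)e^{o(n)}.
$$
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{gibbs}, $a(v)=e^{S_n\Phi(\vl)+o(n)}$ and $b(v)=e^{S_n\Psi(\vl)+o(n)}$ for $|v|=n$ and $\vl\in[v]$. With \eqref{mean} and (E1), this gives (A).

A point lies in at most two intervals $U^v$ of a given generation, so (A) shows that $\mu$ has no atom. Thus $F_\mu$ is continuous and $\nu=(F_\mu)_*\mathrm{Leb}$. From $\pi^{-1}(\inte U^v)\subset[v]\subset\pi^{-1}(U^v)$ we get $|I^v|=\mu(U^v)=a(v)$. The covering property follows because $F_\mu$ is monotone and $a$ is additive.

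Monotonicity also gives $F_\mu^{-1}(\inte I^v)\subset U^v$, which is the first half of (B). For the second half, note that $X_\omega$ is closed. So some nondegenerate interval $J\subset(0,1)$ with rational endpoints misses $X_\omega$ with positive probability. Given $|v|=n$, use (E2) to find $k=n+o(n)$, $k\ge n$, with $J\cap X_{\sigma^k\omega}=\emptyset$. Take any $w\succeq v$ of length $k$. The interval $g^w(J)\subset\inte U^w$ misses $\pi([w])\subset g^w(X_{\sigma^k\omega})$, so it is $\mu$-null. Hence $F_\mu$ takes a constant value $z_v\in I^v$ on it. By Lemma~\ref{gibbs} and (A),
$$
\nu(\{z_v\})\ge|g^w(J)|=b(w)e^{o(n)}=b(v)e^{o(n)}.
$$

For rational $q$, apply Lemma~\ref{gibbs} to $\Upsilon=q\Psi-\T(q)\Phi$, which has pressure zero. It gives $p_q(v)=\widetilde\mu^\Upsilon([v])e^{o(|v|)}$, and (C) follows from the additivity of this measure. Since $\T$ is Lipschitz, (A) gives $|\log p_q(w)-\log p_{q'}(w)|\le|q-q'|\,O(n)$ for $|w|\le n$. This extends (C) to all real $q$, uniformly on compact sets.
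\end{proof}

From now on $\omega$ is fixed as in Proposition~\ref{tree}. By (A), $-\log a(v)$ and $-\log b(v)$ are comparable to $|v|$ for long words. In particular there are at most $e^{O(n)}$ words of length $n$. By (B), $\nu$ has support $[0,1]$.

For $0<r<1$ let
$$
\mathcal S_r=\{v:\ a(v)\le r<a(v^*)\},
$$
and let $D_r$ be the set of endpoints of the intervals $I^v$, $v\in\mathcal S_r$. The corresponding cylinders partition $\Sigma_\omega$, and the intervals tile $[0,1]$. Also $D_r\subset D_{r/2}$. By (A),
\begin{equation}\label{stop}
|v|=O(\log(1/r))\quad\text{and}\quad a(v)=r^{1+o(1)}\qquad(v\in\mathcal S_r).
\end{equation}
So distinct points of $D_r$ are at least $r^{1+o(1)}$ apart, and a ball of radius $r$ meets at most $r^{-o(1)}$ of these intervals.

\section{Lower bound for the $L^q$-spectrum and upper bounds for the Hausdorff spectra}\label{upperbounds}

\begin{proposition}\label{tau}
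For every $q\in\R$ we have $\tau_\nu(q)\ge\Tt(q)$.
\end{proposition}

\begin{proof}
Let $\mathcal P_r$ be the set of all prefixes of words in $\mathcal S_r$. For $v\in\mathcal P_r$ we have $r^{1+o(1)}\le a(v)\le1$, so $b(v)^q\le p_q(v)r^{\Tt(q)-o(1)}$. Apply (C) to the empty word, and sum over the $O(\log(1/r))$ possible lengths:
\begin{equation}\label{sum}
\sum_{v\in\mathcal P_r}b(v)^q\le r^{\Tt(q)-o(1)}.
\end{equation}
Let $\{B_i\}$ be disjoint closed balls of radius $r$ centered in $[0,1]$.

Suppose $q\le0$. Each $B_i$ contains its own interval $I^v$ with $v\in\mathcal S_r$, and then $\nu(B_i)\ge b(v)r^{o(1)}$ by (B). So \eqref{sum} gives $\sum_i\nu(B_i)^q\le r^{\Tt(q)-o(1)}$.

Suppose $q>0$. Partition $[0,1]$ into cells, namely the points of $D_r$ and the open intervals $\inte I^v$, $v\in\mathcal S_r$. Each ball meets at most $r^{-o(1)}$ cells, and each cell meets at most two balls. Hence, by (B),
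$$
\sum_i\nu(B_i)^q\le r^{-o(1)}\Big(\sum_{v\in\mathcal S_r}b(v)^q+\sum_{z\in D_r}\nu(\{z\})^q\Big).
$$
To $z\in D_r\cap(0,1)$ assign the shortest $w\in\mathcal P_r$ such that $z$ is the left endpoint of $I^w$. This assignment is injective. Moreover $z\in\inte I^{w^*}$, so $\nu(\{z\})\le b(w^*)\le b(w)r^{-o(1)}$. The points $0$ and $1$ contribute at most $2$, and $\Tt(q)\le0$. So \eqref{sum} again gives $\sum_i\nu(B_i)^q\le r^{\Tt(q)-o(1)}$.
\end{proof}

Since $\nu$ has an atom, we also have $\tau_\nu\le0$, so $\tau_\nu$ is finite.

\begin{proposition}\label{upper}
Let $d\in\R$.
\begin{enumerate}
\item The bound $qd-\tau_\nu(q)$ holds for $\dim_H\{x:\dl(\nu,x)\le d\}$ when $q\ge0$, and for $\dim_H\{x:\du(\nu,x)\ge d\}$ when $q\le0$.
\item For $q\ge0$, we have $\dim_H\{x:\nu(\{x\})=0,\ \du(\nu,x)\le d\}\le qd-\T(q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If a family of intervals of bounded length satisfies $\sum|J|^t<\infty$, the points lying in infinitely many of them form a set of dimension at most $t$. For $t\le0$ the family is finite and this set is empty. We apply this twice. Fix $\eps>0$, and let $r$ range over the numbers $2^{-j}$.

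(1) Each point $x$ of the set in question satisfies $\nu(B(x,r))^q\ge r^{qd+\eps}$ for infinitely many $r$. For each $r$, take a maximal disjoint family of balls $B(x,r)$, $x\in[0,1]$, that satisfy this inequality. For small $r$ it has at most $r^{\tau_\nu(q)-qd-2\eps}$ members, and the doubled balls cover all the points $x$ satisfying the inequality. So we may take $t=qd-\tau_\nu(q)+3\eps$.

(2) Let $x$ be in the set, and put $\delta(r)=\operatorname{dist}(x,D_r\setminus\{x\})\in(0,r]$. Since $\delta(r)\to0$, we have $\delta(r/2)<\delta(r)$ for infinitely many $r$. For such $r$, two distinct points of $D_{r/2}$ lie within $\delta(r)$ of $x$, so $\delta(r)=r^{1+o(1)}$.

The punctured ball $B(x,\delta(r)/2)\setminus\{x\}$ misses $D_r$. Its part in $[0,1]$ is therefore covered by at most two intervals $\inte I^v$ with $v\in\mathcal S_r$ and $x\in I^v$. Since $x$ is not an atom, (B) shows that one of them satisfies $2b(v)\ge\nu(B(x,\delta(r)/2))$. Now use $\du(\nu,x)\le d$ and \eqref{stop}. It follows that $x$ lies in infinitely many $I^v$ with $b(v)^q\ge a(v)^{qd+\eps}$. The sum of $a(v)^{qd-\T(q)+2\eps}$ over all words with this property is at most $\sum_vp_q(v)a(v)^\eps$, which is finite by (A) and (C). So we may take $t=qd-\T(q)+2\eps$.
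\end{proof}

\section{A first lower bound for the Hausdorff spectra}\label{first}

Let $\chi=F_\mu\circ\pi$, so that $\chi(\wl)\in I^{\wl|_n}$ for all $n$.

\begin{lemma}\label{mdp}
Let $t\ge0$, and let $m$ be a probability measure on $\Sigma_\omega$ with $m([w])\le a(w)^te^{o(|w|)}$ for all words $w$. Then $\chi_*m$ vanishes on every set of Hausdorff dimension less than $t$.
\end{lemma}

\begin{proof}
By \eqref{stop}, $\chi^{-1}(B(x,r))$ is covered by at most $r^{-o(1)}$ cylinders $[v]$, $v\in\mathcal S_r$, each of mass at most $r^{t-o(1)}$. So $\chi_*m(B(x,r))\le r^{t-o(1)}$ uniformly in $x$, and the mass distribution principle applies.
\end{proof}

In this section and the next, fix $\alpha\in[\T'(+\infty),\T'(-\infty)]$ and put $s=\T^*(\alpha)$. By \eqref{domain}, $s\ge0$.

\begin{proposition}\label{measure}
For every sufficiently long word $u$ there is a probability measure $m_u$ on $[u]$ with the following properties.
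\begin{enumerate}
\item For all $w\succeq u$, we have $m_u([w])\le(a(w)/a(u))^se^{o(|w|)}$, where the error term does not depend on $u$.
\item For $m_u$-almost every $\wl$,
$$
\lim_{n\to\infty}\frac{\log b(\wl|_n)}{\log a(\wl|_n)}=\alpha\qquad\text{and}\qquad\dm(\nu,\chi(\wl))=\alpha.
$$
\end{enumerate}
In particular, $\dim_HE(\nu,\alpha)\ge\T^*(\alpha)$.
\end{proposition}

\begin{proof}
Put $y(v)=\log b(v)-\alpha\log a(v)$ and $K=C(1+\alpha)+1$. By (A),
\begin{equation}\label{lip}
|y(w)-y(v)|\le(K-1)(|w|-|v|)+o(|w|)\qquad(v\preceq w).
\end{equation}

\emph{Step 1: an estimate for one block.} By (A) there are integers $\gamma_n=o(n)$ such that, for large $n$ and $|v|=n$, every $w\succeq v$ of length $n+\gamma_n$ has $a(w)<a(v)/2$. So there are at least three such words. Choose one, $\hat v$, whose interval is neither the leftmost nor the rightmost. Applying (A) to those two extreme words gives
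\begin{equation}\label{inner}
\operatorname{dist}(I^{\hat v},\partial I^v)\ge a(v)e^{-o(n)}.
\end{equation}
For $L\ge\gamma_n$, let $\mathcal C(v,L)$ be the set of descendants of $\hat v$ of length $n+L$.

We claim that for each $\eps>0$ the following holds for all large $n$. If $|v|=n$, $\eps n\le L\le n$ and $|q|\le1/\eps$, then $L\ge\gamma_n$ and
\begin{equation}\label{block}
\sum_{w\in\mathcal C(v,L)}\Big(\frac{a(w)}{a(v)}\Big)^se^{q(y(w)-y(v))}\ge e^{-\eps n},\qquad\max_{w\in\mathcal C(v,L)}|y(w)-y(v)|\le KL .
\end{equation}
The second inequality follows from \eqref{lip}. In the first, the general term equals
$$
\frac{p_q(w)}{p_q(v)}\Big(\frac{a(v)}{a(w)}\Big)^{q\alpha-\T(q)-s}\ \ge\ \frac{p_q(w)}{p_q(v)},
$$
because $s\le q\alpha-\T(q)$ for every $q$. By (C) and (A), the sum is thus at least $e^{-o(n)}p_q(\hat v)/p_q(v)\ge e^{-o(n)}$, uniformly for $|q|\le1/\eps$. This proves the claim.

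Consequently there is a positive sequence $\eps_n\to0$ such that the claim holds with $\eps=\eps_n$ for all large $n$. The claim weakens as $\eps$ grows. So we may replace $\eps_n$ by $n^{-1}\max_{k\le n}k\eps_k$, and assume that $n\eps_n$ is nondecreasing. Put
$$
L_n=\lceil n\eps_n^{1/2}\rceil,\qquad\rho_n=n\eps_n^{1/4},\qquad\mathcal C(v)=\mathcal C(v,L_{|v|}).
$$
Then $\rho_n=n^{3/4}(n\eps_n)^{1/4}$ is nondecreasing, and
$$
n\eps_n=o(L_n),\qquad L_n=o(\rho_n),\qquad\rho_n=o(n).
$$

\emph{Step 2: the quadratic weight.} For $w\succeq u$ define
$$
Y(w)=y(w)-y(u),\qquad W(w)=\Big(\frac{a(w)}{a(u)}\Big)^s\exp\Big(-\frac{Y(w)^2}{\rho_{|w|}}\Big).
$$
Let $v\succeq u$ have length $n$, and set $q=-2Y(v)/\rho_n$. If $u$ is long enough, then $|Y(v)|\le Kn$ by \eqref{lip}, and $|q|\le2K\eps_n^{-1/4}\le1/\eps_n$. For $w\in\mathcal C(v)$, expanding the square gives
$$
\frac{Y(w)^2}{\rho_{|w|}}\le\frac{Y(w)^2}{\rho_n}\le\frac{Y(v)^2}{\rho_n}-q\,(y(w)-y(v))+\frac{K^2L_n^2}{\rho_n}.
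$$
Hence \eqref{block} yields
\begin{equation}\label{key}
\sum_{w\in\mathcal C(v)}W(w)\ge W(v)e^{-\eta_nL_n},\qquad\text{where}\quad\eta_n=\frac{n\eps_n}{L_n}+\frac{K^2L_n}{\rho_n}\longrightarrow0 .
\end{equation}

\emph{Step 3: the measure.} Put $n_0=|u|$ and $n_{k+1}=n_k+L_{n_k}$. Give mass $1$ to $[u]$. Inductively, share the mass of each word $v$ of length $n_k$ among the words $w\in\mathcal C(v)$, in proportion to $W(w)$. This defines $m_u$. Since $W(u)=1$, \eqref{key} gives, for $w\succeq u$ of length $n_k$,
\begin{equation}\label{dom}
m_u([w])\le W(w)\exp\Big(\sum_{j<k}\eta_{n_j}L_{n_j}\Big)=W(w)e^{o(n_k)}.
\end{equation}
The error is uniform in $u$, because for every $R$ the sum is at most $2R\sup_n\eta_n+n_k\sup_{n\ge R}\eta_n$. This proves (1) for words of length $n_k$. Since $L_n=o(n)$, (A) extends it to the intermediate lengths.

\emph{Step 4: typical points.} There are at most $e^{O(n)}$ words of length $n$. So for each $\delta>0$, \eqref{dom} gives
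$$
m_u\{\wl:|Y(\wl|_{n_k})|>\delta n_k\}\le\exp\big(O(n_k)-\delta^2n_k\eps_{n_k}^{-1/4}\big),
$$
which is summable in $k$. By the Borel--Cantelli lemma and \eqref{lip}, $y(\wl|_n)/n\to0$ almost surely. This is the first assertion of (2).

Write $x=\chi(\wl)$ and $v_k=\wl|_{n_k}$. Almost surely $x\in I^{\hat v_k}$ for all $k$. By \eqref{inner} there are radii $r_k=a(v_k)e^{-o(n_k)}$ such that $B(x,r_k)\subset\inte I^{v_k}\subset I^{v_k}\subset B(x,a(v_k))$. So (B) gives
$$
\nu(B(x,r_k))\le b(v_k),\qquad\nu(B(x,a(v_k)))\ge b(v_k)e^{-o(n_k)}.
$$
By (A), $\log a(v_{k+1})/\log a(v_k)\to1$. Hence these two inequalities imply $\dm(\nu,x)=\alpha$.

Finally, Lemma~\ref{mdp} applied to one of the measures $m_u$ gives $\dim_HE(\nu,\alpha)\ge s$.
\end{proof}

\section{Conditioned ubiquity}\label{ubiquity}

We now alternate long stretches of the measures $m_u$ with moves towards the atoms $z_v$.

\begin{proposition}\label{zoom}
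For every $\xi>1$ there is a probability measure $m$ on $\Sigma_\omega$ such that $m([w])\le a(w)^{s/\xi}e^{o(|w|)}$ for all words $w$, and $\dl(\nu,\chi(\wl))\le\alpha/\xi$ for $m$-almost every $\wl$.
\end{proposition}

\begin{proof}
Given a long word $v$, descend from $v$ through words whose intervals contain $z_v$. Stop at the first word $v^+$ with $a(v^+)\le a(v)^\xi$. By (A), $|v^+|=O(|v|)$ and $a(v^+)=a(v)^\xi e^{o(|v|)}$.

We define finite families $\mathcal U_j$ of words with disjoint cylinders, together with their masses. Let $\mathcal U_1$ consist of one long word, of mass $1$. Given $\mathcal U_j$, use Proposition~\ref{measure}(2) to choose $N_j$ so large that every $u\in\mathcal U_j$ satisfies $|u|<N_j$ and
\begin{equation}\label{choice}
a(u)^{-s}\le e^{N_j/j},\qquad m_u\{\wl:\ b(\wl|_{N_j})<a(\wl|_{N_j})^{\alpha+1/j}\}\le2^{-j}.
\end{equation}
Let $\mathcal U_{j+1}$ consist of the words $v^+$, where $|v|=N_j$ and $v\succeq u$ for some $u\in\mathcal U_j$. Put $m([v^+])=m([u])\,m_u([v])$. This defines $m$.

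For such $u$ and $v$, Proposition~\ref{measure}(1) and \eqref{choice} give
$$
m([v^+])\le m_u([v])\le a(v)^se^{o(N_j)}=a(v^+)^{s/\xi}e^{o(N_j)}.
$$
Thus the required bound holds for the words of all the families $\mathcal U_j$. It also holds when $v\preceq w\preceq v^+$, since then $m([w])=m([v^+])$, $a(w)\ge a(v^+)$ and $|w|\ge N_j$. Any other long word $w$ of positive mass satisfies $w\succeq u$ and $|w|\le N_j$ for some $j$ and some $u\in\mathcal U_j$. In that case
$$
m([w])=m([u])\,m_u([w])\le a(u)^{s/\xi}\Big(\frac{a(w)}{a(u)}\Big)^se^{o(|w|)}\le a(w)^{s/\xi}e^{o(|w|)}.
$$

By \eqref{choice} and the Borel--Cantelli lemma, for $m$-almost every $\wl$ and all large $j$, the word $v=\wl|_{N_j}$ satisfies $b(v)\ge a(v)^{\alpha+1/j}$ and $\wl\in[v^+]$. Both $\chi(\wl)$ and $z_v$ then lie in $I^{v^+}$, so
$$
\nu\big(B(\chi(\wl),a(v)^\xi)\big)\ge\nu(\{z_v\})\ge a(v)^{\alpha+1/j}e^{-o(N_j)}.
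$$
Letting $j\to\infty$ gives $\dl(\nu,\chi(\wl))\le\alpha/\xi$.
\end{proof}

\section{Conclusion on the Hausdorff spectra}\label{conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Put $\alpha_0=\T'(t_0-)$, so that $\T^*(\alpha_0)=t_0\alpha_0$. We first show that
\begin{equation}\label{low}
\dim_H\El(\nu,d)\ge\Tt^*(d)\qquad\text{for all }d\in\R.
\end{equation}
If $d<0$ or $d>\T'(-\infty)$, the right side is $-\infty$. If $\alpha_0\le d\le\T'(-\infty)$, the infimum defining $\T^*(d)$ may be restricted to $q\le t_0$, where $\T=\Tt$. So $\Tt^*(d)\le\T^*(d)$, and Proposition~\ref{measure} gives \eqref{low}.

If $0\le d<\alpha_0$, we use $\Tt^*(d)\le t_0d$. For $d=0$ it suffices to note that $\nu$ has atoms. For $d>0$, apply Proposition~\ref{zoom} with $\alpha=\alpha_0$ and $\xi=\alpha_0/d$. The measure $\chi_*m$ is carried by $\{x:\dl(\nu,x)\le d\}$, and by Lemma~\ref{mdp} it vanishes on sets of dimension less than $t_0d$. On the other hand, Propositions~\ref{tau} and~\ref{upper}(1), with $q=t_0$, give
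$$
\dim_H\{x:\dl(\nu,x)\le d-1/k\}\le t_0(d-1/k)<t_0d\qquad(k\ge1).
$$
Hence $\chi_*m$ is carried by $\El(\nu,d)$, and \eqref{low} follows.

Combining \eqref{low} with Propositions~\ref{upper}(1) and~\ref{tau}, we obtain
$$
\Tt^*(d)\le\dim_H\El(\nu,d)\le\tau_\nu^*(d)\le\Tt^*(d)\qquad\text{for all }d\in\R .
$$
This is the multifractal formalism. Since $\Tt$ is finite and concave, we also get $\tau_\nu\le\tau_\nu^{**}=\Tt^{**}=\Tt$. With Proposition~\ref{tau}, this gives $\tau_\nu=\Tt$.

(2) Let $\mathcal A$ be the set of atoms of $\nu$. Clearly $\mathcal A\subset E(\nu,0)$. Use Proposition~\ref{upper}(2) for $q\ge0$, and Proposition~\ref{upper}(1) for $q\le0$, where $\tau_\nu(q)=\T(q)$. They give
$$
\dim_H\big(\Eu(\nu,d)\setminus\mathcal A\big)\le\T^*(d)\qquad\text{for all }d\in\R .
$$
For $d\in[\T'(+\infty),\T'(-\infty)]$ we have $d>0$, so $\Eu(\nu,d)$ contains no atom. Then Proposition~\ref{measure} and the inclusion $E(\nu,d)\subset\Eu(\nu,d)$ give the first assertion. For every other $d$, \eqref{domain} shows that $\Eu(\nu,d)\subset\mathcal A$. This gives the second and third assertions.

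Finally, we have shown that $\dim_HE(\nu,d)=\T^*(d)$ for every $d\ne0$, while $\dim_HE(\nu,0)=0=\Tt^*(0)$. Since $\tau_\nu^*=\Tt^*$, the statement on the strong formalism follows.
\end{proof}

\end{document}
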